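\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\oH}{\overline{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Hr}{H_{\rm r}}
\newcommand{\Lf}{L_{\rm f}}
\newcommand{\Lr}{L_{\rm r}}
\newcommand{\cW}{\mathcal W}
\newcommand{\uU}{\underline U}
\newcommand{\uV}{\underline V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to the road-field model in half-planes and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

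\begin{abstract}
Henderson and Lam identified the thin-front limit of the Berestycki--Roquejoffre--Rossi road-field model, in a half-plane and in a cone bounded by two identical roads, as the positive part of the value function of a control problem. Their proof rests on the theory of flux-limited viscosity solutions. We give a short proof based on the classical maximum principle. The value function is the Legendre transform of the maximum of two explicit Hamiltonians. The upper bound on the population comes from an exponential and its mirror image, and the lower bound from two explicit barriers carried along the optimal path. One argument covers the half-plane and all cones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and earlier work}

Berestycki, Roquejoffre, and Rossi \cite{BRR13} proposed the following description of a population that reproduces in a field $\H=\R\times(0,\infty)$ and diffuses quickly along the road $\{y=0\}$:
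\begin{equation}\label{e.main}
\begin{cases}
V_t-\Delta V=V(1-V) &\text{for } y>0,\\
U_t-DU_{xx}+\mu U=\nu V &\text{for } y=0,\\
-V_y+\kappa\nu V=\kappa\mu U &\text{for } y=0.
\end{cases}
\end{equation}
Here $V(t,x,y)$ and $U(t,x)$ are the densities in the field and on the road, $D>1$, and $\kappa,\mu,\nu>0$. We write $z=(x,y)$. Throughout, a \emph{solution} is bounded, nonnegative, classical for $t>0$, and has nontrivial, compactly supported initial data. We use only two consequences of the last condition: the solution extends continuously by zero to $t=0$ outside a ball, and $V\not\equiv0$ on every time interval $(0,t)$.

The speed of invasion along the road was found in \cite{BRR13}, and the shape of the invaded region in \cite{BRR16}. Ducasse \cite{Du} showed that bending the road into the boundary of a cone does not change the speed along it. Henderson and Lam \cite{HL} went further. In both geometries they determined the limit of
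\[
u^\eps(t,x)=-\eps\log U(t/\eps,x/\eps),\qquad v^\eps(t,z)=-\eps\log V(t/\eps,z/\eps),
\]
and with it the invaded region, which in a cone need not be convex. Following Evans and Souganidis \cite{ES}, they take half-relaxed limits. They then prove a priori and H\"older bounds, pass from a relaxed to a flux-limited boundary condition \cite{IM}, prove a comparison principle for singular data using \cite{LS}, and identify the limit by dynamic programming. Recent work on related scalar models \cite{Hu,HQS} shortens this scheme by comparing with an explicit solution, but still relies on half-relaxed limits and on a comparison principle for junctions.

Our aim is to prove the four theorems of \cite{HL} without these tools. The argument has three parts.
\begin{itemize}
\item The value function is the Legendre transform of one explicit convex function. Its regularity and its optimal paths can be read off from this formula. The dual formula is the counterpart of one given in \cite[Theorem 1.1]{HQS} for a different boundary condition.
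\item Planar exponentials give the upper bound in the half-plane, as in \cite{BRR13,BRR16}. In a cone, we add to the exponential its mirror image whenever its direction of decay points across the bisector. This appears to be new; compare the almost radial supersolutions of \cite{Du}.
\item For the lower bound we follow the optimal path, an idea that goes back to Freidlin \cite{Fr}. On the road we use the complex exponentials in a strip of \cite{BRR13}, parametrized so that no equation needs to be solved. In the field we use the classical moving Dirichlet eigenfunction, allowed to overlap the road slightly.
\end{itemize}
We take from the literature only elementary convex analysis \cite{Ro} and the maximum principles, Hopf lemma, and local estimates for scalar parabolic equations \cite{Li}.

\subsection{Statement of main results}

We begin with the computation that produces the Hamiltonians. Let $P=(q,p)$ and $\alpha>0$. The pair $(\alpha e^{\lambda t-qx},e^{\lambda t-P\cdot z})$ is a supersolution of the linearization of \eqref{e.main} at zero when
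\begin{equation}\label{e.three}
\lambda\ge q^2+p^2+1,\qquad (\lambda-Dq^2+\mu)\alpha\ge\nu,\qquad \kappa\nu+p\ge\kappa\mu\alpha .
\end{equation}
Such an $\alpha$ exists exactly when $\lambda\ge G(P)$, where
\[
G=\max\{\Hf,F_0\},\qquad \Hf(P)=|P|^2+1,\qquad F_0(P)=Dq^2-\frac{\mu p}{\kappa\nu+p},
\]
and $F_0=+\infty$ for $p\le-\kappa\nu$. If $\lambda>G(P)$, then all three inequalities in \eqref{e.three} can be made strict.

For $p\ge0$, we have $F_0(P)\le\Hf(P)$ if and only if $|q|\le g(p)$, where $g$ is the increasing function
\[
g(p)=\Big[\frac1{D-1}\Big(p^2+1+\frac{\mu p}{\kappa\nu+p}\Big)\Big]^{1/2}.
\]
Put $p_q=0$ if $|q|\le g(0)$, and $p_q=g^{-1}(|q|)$ otherwise. As in \cite{HL}, define
\[
\Hr(q)=q^2+p_q^2+1,\qquad F(q,p)=\max\big\{q^2+\min\{p,0\}^2+1,\ \Hr(q)\big\}.
\]
The first entry of the maximum is the nonincreasing part $\inf_{p'\le p}\Hf(q,p')$ of $\Hf$. The Lagrangians are $\Lf(v)=|v|^2/4-1$ and $\Lr(c)=\sup_q[cq-\Hr(q)]$, and the value function is
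\begin{equation}\label{e.J}
J(t,z)=\inf_\gamma\int_0^t\Big[\Lf(\dot\gamma)\mathbf 1_{\{\gamma_2>0\}}+\Lr(\dot\gamma_1)\mathbf 1_{\{\gamma_2=0\}}\Big]ds,
\end{equation}
where $\gamma$ ranges over $H^1$ paths in $\oH$ from $0$ to $z$. The following statement combines \cite[Theorems 1.1--1.3]{HL}. The notions of solution in (ii) are recalled in Section~\ref{s.visc}.

\begin{theorem}\label{t.half}
Let $(U,V)$ be a solution of \eqref{e.main}, and let $w=\max\{0,J\}$.
\begin{enumerate}[(i)]
\item As $\eps\to0$, we have $v^\eps\to w$ locally uniformly in $(0,\infty)\times\oH$, and $u^\eps\to w|_{y=0}$ locally uniformly in $(0,\infty)\times\R$.
\item The function $w$ is a viscosity solution of $\min\{w,w_t+\Hf(\nabla w)\}=0$ in the field. On the road, it satisfies $\min\{w,w_t+F_0(\nabla w)\}=0$ in the weak sense and $\min\{w,w_t+F(\nabla w)\}=0$ in the strong sense.
\item We have $w(t,tz)=tw(1,z)$. The set $\cW=\{w(1,\cdot)=0\}=\{J(1,\cdot)\le0\}$ is compact, convex, and contains $0$. In particular, it is star-shaped.
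\item Let $\eta>0$. As $t\to\infty$, we have $(U,V)\to(0,0)$ uniformly on $\{\dist(z/t,\cW)>\eta\}$, and $(U,V)\to(\nu/\mu,1)$ uniformly on $\{\dist(z/t,\H\setminus\cW)>\eta\}$. In particular, $(U,V)(t/\eps,z/\eps)$ tends to $(0,0)$ where $J>0$ and to $(\nu/\mu,1)$ where $J<0$.
\end{enumerate}
\end{theorem}

\subsection{Conical domains}

Fix $a\in(0,\pi/2]$. Let $\Omega_a$ be the sector of points with polar angle in $(0,2a)$. It is bounded by the open rays $\Gamma_0$ and $\Gamma_a$, of angles $0$ and $2a$, which are exchanged by the reflection
\[
\Psi z=z-2(n\cdot z)n,\qquad n=(-\sin a,\cos a).
\]
A solution in the cone is a triple $(U,\tilde U,V)$ such that $V$ solves the first equation of \eqref{e.main} in $\Omega_a$, and both $(U,V)$ and $(\tilde U,V\circ\Psi)$ solve the other two on $\Gamma_0$. The standing assumptions on solutions remain in force, but nothing is imposed at the vertex. Define $\tilde u^\eps$ from $\tilde U$ as above. Define $J_a$ as in \eqref{e.J}, using paths in $\overline\Omega_a$ with running cost $\Lf(\dot\gamma)$ in $\Omega_a$ and $\Lr(|\dot\gamma|)$ on $\partial\Omega_a$. The next result is \cite[Theorem 1.6]{HL}.

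\begin{theorem}\label{t.cone}
We have $J_a(t,z)=\min\{J(t,z),J(t,\Psi z)\}$. Let $w_a=\max\{0,J_a\}$, and let $(U,\tilde U,V)$ be any solution in the cone.
\begin{enumerate}[(i)]
\item As $\eps\to0$, we have $v^\eps\to w_a$ locally uniformly in $(0,\infty)\times(\overline\Omega_a\setminus\{0\})$, and $u^\eps,\tilde u^\eps\to w_a|_{y=0}$ locally uniformly in $(0,\infty)\times(0,\infty)$.
\item The Wulff shape is $\cW_a=\{J_a(1,\cdot)\le0\}$. That is, as $t\to\infty$, the densities tend to zero uniformly on $\{\dist(z/t,\cW_a)>\eta\}$ for each $\eta>0$. Moreover, $V\to1$ and $U,\tilde U\to\nu/\mu$ uniformly for $z/t$ in compact subsets of $\{J_a(1,\cdot)<0\}\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Proposition~\ref{p.vertex} extends (i) up to the vertex. We do not revisit the complementary results of \cite{HL} on uniqueness for the Hamilton--Jacobi equation or on roads with different diffusivities.

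\subsection{Organization and notation}

Section~\ref{s.control} solves the control problems, and Section~\ref{s.visc} deduces the viscosity properties of $w$. The convergence results are proved in Section~\ref{s.conv}, and the vertex is treated in Section~\ref{s.vertex}. The two lower barriers are constructed in Section~\ref{s.barriers}. The appendix contains the comparison principle.

We write $r^+=\max\{r,0\}$. We let $S$ be the closed sector of polar angles in $[0,a]$, so that $\overline\Omega_a=S\cup\Psi S$ and $n$ is the outer normal to $S$ on the bisector. The two theorems are proved together. In the half-plane case, we take $a=\pi/2$ and $\tilde U(t,x)=U(t,-x)$.

\section{The control formulation}\label{s.control}

Both $\Hf$ and $F_0$ are strictly convex where they are finite. Hence $G$ is strictly convex on its domain. It is also lower semicontinuous and superlinear. Therefore its Legendre transform
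\[
\Phi(z)=\max_P\,[P\cdot z-G(P)]
\]
is convex and $C^1$. The unique maximizer is $P=\nabla\Phi(z)$, and it is characterized by $z\in\partial G(P)$. Since $G$ is even in $q$, the function $\Phi$ is even in $x$, and $q\ge0$ when $x\ge0$. We shall use the inequality
\begin{equation}\label{e.g}
g(p)>pg'(p)\qquad\text{for }p>0,
\end{equation}
which also appears in \cite[Section 7.1]{HL}. It holds because $(D-1)g(p)^2/p^2=1+p^{-2}+\mu/(p(\kappa\nu+p))$ has negative derivative.

\begin{lemma}\label{l.dual}
We have $\Hr(q)=\min_pG(q,p)$, $\Phi(x,0)=\Lr(x)$, and $\Phi(0)=-1$. If $y\ge0$, then $P=\nabla\Phi(z)$ satisfies $p\ge p_q$, with equality when $y=0$, and
\begin{equation}\label{e.star}
G(sP)=\Hf(sP)\qquad\text{for all }s\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
For $p\le0$, both $\Hf$ and $F_0$ decrease in $p$. For $0\le p<p_q$ we have $G=F_0$, and for $p\ge p_q$ we have $G=\Hf$. Thus $G(q,\cdot)$ is strictly decreasing on $(-\kappa\nu,p_q]$ and strictly increasing on $[p_q,\infty)$. This gives every claim except \eqref{e.star}. For that, $p\ge p_q$ means that $p\ge0$ and $|q|\le g(p)$. Then $|sq|\le sg(p)\le g(sp)$ by \eqref{e.g}.
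\end{proof}

For $p>0$, define
\[
\lambda(p)=g(p)^2+p^2+1,\qquad c(p)=\frac{\lambda'(p)}{g'(p)}=2g(p)+\frac{2p}{g'(p)}>0.
\]

\begin{lemma}\label{l.path}
For every $p>0$, we have $\Lr(c(p))=c(p)g(p)-\lambda(p)$. Let $x,y\ge0$ and $P=(q,p)=\nabla\Phi(z)$. Then either $z=2P$ and $\Phi(z)=\Lf(z)$, or $p>0$ and there is $\tau\in(0,1]$ such that, with $c=c(p)$ and $v=2P$,
\begin{equation}\label{e.path}
z=\tau(c,0)+(1-\tau)v,\qquad \Phi(z)=\tau\Lr(c)+(1-\tau)\Lf(v),\qquad \Lf(v)<\Lr(c).
\end{equation}
\end{lemma}

\begin{proof}
First let $P=(g(p),p)$ with $p\ge0$, so that $\Hf(P)=F_0(P)$. Then $\partial G(P)$ is the segment from $\nabla\Hf(P)=2P$ to $\nabla F_0(P)$, and the latter point lies strictly below the road. If $p=0$, the segment meets $\oH$ only at $2P$. If $p>0$, differentiate the identity $\Hf(g(p),p)=F_0(g(p),p)=\lambda(p)$. This shows that every $\zeta$ in the segment satisfies $\zeta\cdot(g'(p),1)=\lambda'(p)$, so the segment crosses the road at $(c(p),0)$. Hence $\Lr(c)=\Phi(c,0)=cg(p)-\lambda(p)$. Since $\Lf(2P)=2|P|^2-\lambda(p)$, inequality \eqref{e.g} gives
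\[
\Lr(c)-\Lf(2P)=2p\Big(\frac{g(p)}{g'(p)}-p\Big)>0.
\]

Now let $P=\nabla\Phi(z)$, so that $z\in\partial G(P)$ and $G(P)=\Hf(P)$. If $z=2P$, then $\Phi(z)=|P|^2-1=\Lf(z)$. Otherwise $G$ is not differentiable at $P$, so $q=g(p)$. By the first paragraph, $p>0$ and $z$ lies between $2P$ and $(c,0)$. On that segment $\Phi$ is the affine function $\zeta\mapsto P\cdot\zeta-\lambda(p)$, and \eqref{e.path} follows.
\end{proof}

The last inequality in \eqref{e.path} takes the place of Freidlin's condition (N), which is verified in \cite[Section~5]{HL}. Put $\Phi_a=\min\{\Phi,\Phi\circ\Psi\}$.

\begin{proposition}\label{p.J}
We have $J(t,z)=t\Phi(z/t)$ and $J_a(t,z)=t\Phi_a(z/t)$. Moreover, $\Phi_a=\Phi$ on $S$.
\end{proposition}

\begin{proof}
By scaling and symmetry, we may assume that $t=1$ and $x\ge0$. Along any path, $\dot\gamma_2=0$ almost everywhere on $\{\gamma_2=0\}$. Since $\Hf(P)\le G(P)$ and $\Hr(q)\le G(P)$, the integrand in \eqref{e.J} is at least $P\cdot\dot\gamma-G(P)$ for every $P$. Hence $J(1,z)\ge\Phi(z)$. If $y=0$, the straight path has cost $\Lr(x)=\Phi(z)$. If $y>0$, Lemma~\ref{l.path} provides a path of cost $\Phi(z)$: either the straight one, or the one with velocity $(c,0)$ until time $\tau$ and velocity $v$ afterwards.

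If $z\in S$, this optimal path stays in $S$, so $J_a(1,z)\le\Phi(z)$. Conversely, fold a path in $\overline\Omega_a$ into $S$ by applying $\Psi$ to its part in $\Psi S$. This does not increase its speed, and it sends the field to the field and both roads to $\{y=0\}$. The cost therefore does not increase, and $J_a(1,z)\ge\Phi(z)$.

As $J_a$ and $\Phi_a$ are invariant under $\Psi$, it remains to show that $\Phi\le\Phi\circ\Psi$ on $S$. In the first quadrant, the angular derivative $(-y,x)\cdot\nabla\Phi$ equals $0$ or $\tau cp$ by Lemma~\ref{l.path}, so it is nonnegative. If $z\in S$ has polar angle $\theta$, then $\Psi z$ has polar angle $2a-\theta\in[\theta,\pi-\theta]$. Since $\Phi$ is even in $x$, the claim follows.
\end{proof}

Theorem~\ref{t.half}(iii) now follows, because $\Phi$ is convex, $\Phi(0)=-1$, and $\Phi(z)\ge|x|+y-G(1,1)$.

\section{Weak and strong viscosity solutions}\label{s.visc}

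For a continuous function $w\ge0$, the definitions in \cite[Section 3]{HL} read as follows. Whenever $\varphi\in C^1$ touches $w$ from above at a point where $w>0$, one requires $\varphi_t+H(\nabla\varphi)\le0$ there. Whenever $\varphi$ touches $w$ from below, one requires $\varphi_t+H(\nabla\varphi)\ge0$. In the field, $H=\Hf$. On the road, $H=F$ for strong solutions. For weak solutions, $H=\min\{\Hf,F_0\}$ in the first test and $H=\max\{\Hf,F_0\}=G$ in the second.

\begin{proof}[Proof of Theorem~\ref{t.half}(ii)]
By Section~\ref{s.control}, the function $J$ is $C^1$ up to the road, with $\nabla J=P=\nabla\Phi(z/t)$ and $J_t=-G(P)=-\Hf(P)$.

Suppose that $\varphi$ touches $w$ from above where $w>0$, so that $w=J$ nearby. In the field, $\varphi_t+\Hf(\nabla\varphi)=0$. On the road, $\varphi_t=-\Hr(q)$, $\varphi_x=q$, and $\varphi_y\ge p_q\ge0$. Hence $F(\nabla\varphi)=\Hr(q)$ and $F_0(\nabla\varphi)\le F_0(q,p_q)\le\Hr(q)$. Both subsolution inequalities follow.

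Suppose that $\varphi$ touches $w$ from below at $(t,z)$. Since $w$ is linear along rays,
\[
t\varphi_t+z\cdot\nabla\varphi=w(t,z)\ge t\Phi(z/t).
\]
On the road, the right side is at least $x\varphi_x-t\Hr(\varphi_x)$, so $\varphi_t+\Hr(\varphi_x)\ge0$. This suffices, because $F\ge\Hr$ and $G\ge\Hr$. In the field, the right side is at least $z\cdot\nabla\varphi-tG(\nabla\varphi)$, so $\varphi_t+G(\nabla\varphi)\ge0$. Since $w=\max\{0,J\}$ with $J\in C^1$, we have $\nabla\varphi=sP$ for some $s\in[0,1]$ (compare \cite[Proposition 2.4]{Hu}). By \eqref{e.star}, $G(\nabla\varphi)=\Hf(\nabla\varphi)$.
\end{proof}

\section{Convergence of \texorpdfstring{$(u^\eps,v^\eps)$}{the rescaled solutions} and spreading}\label{s.conv}

By the strong maximum principle and the Hopf lemma, all densities are positive for $t>0$, away from the vertex.

\subsection{The upper bound}

\begin{proposition}\label{p.upper}
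Let $q,p\ge0$ and $\lambda>G(P)$. There is $C$ such that, for $t>0$ and $z\in S$,
\[
V(t,z)+V(t,\Psi z)\le Ce^{\lambda t-P\cdot z},\qquad U(t,x)+\tilde U(t,x)\le Ce^{\lambda t-qx}.
\]
\end{proposition}

\begin{proof}
The pair $(U+\tilde U,V+V\circ\Psi)$ is a subsolution of the linearized system in $S$, and its second component has zero normal derivative on the bisector. Choose $\alpha$ so that the inequalities \eqref{e.three} are strict, and set
\[
\overline U=\alpha e^{\lambda t-qx},\qquad
\overline V=e^{\lambda t}\big(e^{-P\cdot z}+b\,e^{-\Psi P\cdot z}\big),\qquad
b=\begin{cases}0&\text{if }n\cdot P\le0,\\ 1&\text{if }n\cdot P>0.\end{cases}
\]
Since $|\Psi P|=|P|$, we have $\overline V_t-\Delta\overline V\ge\overline V$. On the bisector, $\partial_n\overline V=-(n\cdot P)\overline V\ge0$ if $b=0$, and $\partial_n\overline V=0$ by symmetry if $b=1$.

If $b=1$, the ratio of the second exponential to the first is $e^{2(n\cdot P)(n\cdot z)}$. This is at most $1$ on $S$, so $\overline V\le2e^{\lambda t-P\cdot z}$ there. On $\Gamma_0$ the ratio equals $e^{-2(n\cdot P)x\sin a}$, which tends to zero as $x\to\infty$. Thus, for either value of $b$, the strict inequalities \eqref{e.three} give a radius $R$ such that
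\[
\overline U_t-D\overline U_{xx}+\mu\overline U\ge\nu\overline V,\qquad -\overline V_y+\kappa\nu\overline V\ge\kappa\mu\overline U\qquad\text{for }y=0,\ x\ge R.
\]
Enlarge $R$ so that the initial data are supported in $\{|z|<R\}$. The solution is bounded and $\lambda>0$. Hence, for large $C$, the pair $C(\overline U,\overline V)$ lies above $(U+\tilde U,V+V\circ\Psi)$ on $S\cap\{|z|\le R\}$ at all times. Lemma~\ref{l.max}, applied to the difference, extends this ordering to $S\cap\{|z|>R\}$.
\end{proof}

\subsection{The lower bound}

In the conical case, call a closed rectangle with sides parallel to the axes \emph{clear} if it meets $S$ and is disjoint from $\overline\Gamma_a$. Its part in $\oH$ then lies in $\Omega_a\cup\Gamma_0$, where $(U,V)$ solves \eqref{e.main}. Since $\dist(z,\Gamma_a)\ge|z|\sin a$ on $S$, a rectangle of given size is clear as soon as it contains a sufficiently distant point of $S$. In the half-plane case, every rectangle is called clear.

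For $\delta\in(0,1)$, let $\Pi_\delta=[-R_\delta,R_\delta]^2$ with $R_\delta=\pi\sqrt{2/\delta}$. The next two lemmas transport a lower bound along the road and across the field. They are proved in Section~\ref{s.barriers}.

\begin{lemma}\label{l.road}
Let $p>0$, $c=c(p)$, and $\delta\in(0,1)$. There is $\tilde c>0$ with $|\tilde c-c|<\delta$ and the following property. For each sufficiently large $x_0$, there is $m_0\in(0,1]$ such that
\[
V(1+t,\cdot)\ge m_0e^{-(\Lr(c)^++2\delta)t}\quad\text{on }\big((x_0+\tilde ct,0)+\Pi_\delta\big)\cap\oH,\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{lemma}\label{l.field}
For $\delta\in(0,1)$ and $M\ge0$, there is $m_*=m_*(\delta,M)\in(0,1)$ with the following property. Let $0<t_0<t_1$, and let $\gamma:[t_0,t_1]\to\oH$ have constant velocity $v$, with $|v|\le M$. Suppose that all the squares $\gamma(t)+\Pi_\delta$ are clear. If $V(t_0,\cdot)\ge m$ on $(\gamma(t_0)+\Pi_\delta)\cap\oH$ for some $m\in(0,1]$, then
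\[
V(t_1,\gamma(t_1))\ge m_*\min\big\{1,\ me^{-(\Lf(v)+2\delta)(t_1-t_0)}\big\}.
\]
\end{lemma}

Call a sequence $(T_j,Z_j)\in(0,\infty)\times\overline\Omega_a$ \emph{admissible with limit $z$} if $T_j\to\infty$, $Z_j/T_j\to z$, and, in the conical case, $|Z_j|\to\infty$. Bounded perturbations preserve admissibility and the limit. In proving a statement about such sequences, we may assume that $Z_j\in S$, after passing to a subsequence and reflecting the solution.

\begin{proposition}\label{p.rate}
If $(T_j,Z_j)$ is admissible with limit $z$, then $-T_j^{-1}\log V(T_j,Z_j)\to\Phi_a(z)^+$. The same holds for the road density if $Z_j$ lies on a road.
\end{proposition}

\begin{proof}
Assume that $Z_j\in S$, so that $\Phi_a(z)=\Phi(z)$. Apply Proposition~\ref{p.upper} with $P=\nabla\Phi(z)$ and let $\lambda\downarrow G(P)$. Together with the boundedness of the solution, this shows that the lower limit is at least $\Phi(z)^+$, for both densities.

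For the upper limit, fix any $p>0$, $\tau\in[0,1)$, and $\delta\in(0,1)$, and let $c=c(p)$. Use Lemma~\ref{l.road} until time $t_0=1+\tau T_j$. Then use Lemma~\ref{l.field} on the straight path from $(x_0+\tilde c\tau T_j,0)$ at time $t_0$ to $Z_j$ at time $T_j$. This path lies in $S\cap\{x+y\ge\min\{x_0,|Z_j|\}\}$, so its squares are clear if $x_0$ is fixed large enough and $j$ is large. Its velocity tends to $(z-\tau(\tilde c,0))/(1-\tau)$. Letting $j\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{e.two}
\limsup_{j\to\infty}\frac{-\log V(T_j,Z_j)}{T_j}\le\Big[\tau\Lr(c)^++(1-\tau)\Lf\Big(\frac{z-\tau(c,0)}{1-\tau}\Big)\Big]^+.
\end{equation}

We choose the parameters by Lemma~\ref{l.path}. If $\Phi(z)=\Lf(z)$, take $\tau=0$. If \eqref{e.path} holds with $\tau=1$, then $z=(c,0)$, and we let $\tau\uparrow1$ in \eqref{e.two}. If \eqref{e.path} holds with $\tau<1$, use that value. The right side of \eqref{e.two} is then $\Phi(z)^+$: this is immediate when $\Lr(c)\ge0$, and when $\Lr(c)<0$ both quantities vanish because $\Lf(v)<\Lr(c)$. This proves the claim for $V$.

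Finally, let $Z_j=(X_j,0)$, and let $m_j$ be the minimum of $V(\cdot,\cdot,0)$ on $[T_j-1,T_j]\times[X_j-1,X_j+1]$. On this box, the function
\begin{equation}\label{e.parabola}
u=\frac{\nu m_j}{1+2D+\mu}\big(t-T_j+1-(x-X_j)^2\big)
\end{equation}
satisfies $u_t-Du_{xx}+\mu u\le\nu m_j$ and is nonpositive on the parabolic boundary. Hence $U(T_j,X_j)\ge\nu m_j/(1+2D+\mu)$. The points at which $m_j$ is attained form an admissible sequence with limit $z$, so the claim for $U$ follows from that for $V$.
\end{proof}

\subsection{Convergence to the steady state}

\begin{proposition}\label{p.one}
If $(T_j,Z_j)$ is admissible with limit $z$ and $\Phi_a(z)<0$, then $V(T_j,Z_j)\to1$. If $Z_j$ lies on a road, the road density tends to $\nu/\mu$.
\end{proposition}

\begin{proof}
Assume that $Z_j\in S$, and choose $\theta\in(0,1)$ with $\Phi_a(z/\theta)<0$. By Proposition~\ref{p.rate}, $V(\theta T_j,\cdot)\ge e^{-o(T_j)}$ on $(Z_j+\Pi_{1/4})\cap\oH$. Lemma~\ref{l.field}, with $v=0$ and $\delta=1/4$, gives
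\begin{equation}\label{e.floor}
V(T_j,Z_j)\ge m_1:=m_*(1/4,0)\qquad\text{for all large }j.
\end{equation}
The constant $m_1$ does not depend on the sequence.

We finish with a standard Liouville argument. Translate the solution by $(T_j,Z_j)$, and apply local parabolic estimates, first to $U$ and then to $V$. A subsequence converges to a bounded solution, defined for all $t\in\R$, either of the field equation in $\R^2$ or of \eqref{e.main} in a half-plane. We still denote it by $(U,V)$. By \eqref{e.floor}, applied to bounded perturbations of the sequence, $m:=\inf V\ge m_1$. If there is a road, Duhamel's formula for the road equation gives
\begin{equation}\label{e.duhamel}
\nu\inf V\le\mu U\le\nu\sup V.
\end{equation}
Suppose that $m<1$. After a further translation and passage to the limit, we may assume that $V$ attains the value $m$. This cannot happen in the field, where it would give $0\ge V_t-\Delta V=m(1-m)$. At a point of the road, the Hopf lemma would then give $V_y>0$, whereas $V_y=\kappa(\nu m-\mu U)\le0$ by \eqref{e.duhamel}. Hence $\inf V\ge1$. The same argument shows that $\sup V\le1$. Thus $V\equiv1$, and $U\equiv\nu/\mu$ by \eqref{e.duhamel}.
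\end{proof}

\subsection{The proofs of Theorems \ref{t.half} and \ref{t.cone}}

Parts (ii) and (iii) of Theorem~\ref{t.half}, and the formula for $J_a$, have already been proved.

Let $\eps_j\to0$ and $(t_j,z_j)\to(t,z)$, with $t>0$ and, in the conical case, $z\ne0$. Then $(t_j/\eps_j,z_j/\eps_j)$ is admissible with limit $z/t$. By Propositions~\ref{p.rate} and~\ref{p.J},
\[
v^{\eps_j}(t_j,z_j)\to t\Phi_a(z/t)^+=J_a(t,z)^+,
\]
and likewise on the roads. Since the limit is continuous, this is part (i) of both theorems.

Proposition~\ref{p.upper} with $P=(1,1)$ gives uniform decay on $\{|z|\ge Ct\}$ for large $C$. Proposition~\ref{p.rate} gives uniform decay for $z/t$ in compact subsets of $\{\Phi_a>0\}$. Together, these prove the statements outside the Wulff shape.

Proposition~\ref{p.one} gives uniform convergence to the steady state for $z/t$ in compact subsets of $\{\Phi_a<0\}$, with the vertex removed in the conical case. In the half-plane, $\{z\in\oH:\dist(z,\H\setminus\cW)\ge\eta\}$ is such a subset. Indeed, if $\Phi(z)\ge0$, then $\Phi(sz)>0$ for all $s>1$, by convexity and $\Phi(0)<0$. So $z$ lies in the closure of $\H\setminus\cW$. \qed

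\section{Conical domains: the vertex}\label{s.vertex}

Uniform convergence of $u^\eps$ up to the vertex requires some condition there, since an absorbing end would give $u^\eps(t,0)=+\infty$. We say that the roads are \emph{joined} if $U(t,x)$ and $\tilde U(t,-x)$ form a single solution of the road equation on the whole line.

\begin{proposition}\label{p.vertex}
In Theorem~\ref{t.cone}(i), the convergence of $v^\eps$ is uniform up to the vertex. So is that of $u^\eps$ and $\tilde u^\eps$ if the roads are joined.
\end{proposition}

\begin{proof}
Proposition~\ref{p.rate} covers all sequences with $|Z_j|\to\infty$, including those with limit $0$. It therefore suffices to bound the densities from below on bounded sets at large times. By \eqref{e.floor} with $z=0$, for every large $R$ there is $t_R$ such that $V\ge m_1$ for $|z|=R$ and $t\ge t_R$. Otherwise, we could pick an admissible sequence with limit $0$ that violates \eqref{e.floor}.

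Fix $t_0\ge t_R$. Let $s=z\cdot(\cos a,\sin a)$, $k=\kappa\nu/\sin a$, and $E=e^{kR}$. For $z\in\overline\Omega_a$ with $|z|\le R$, define
\[
W=e^{ks}-E+k^2(t-t_0),\qquad t_0\le t\le t_1:=t_0+E/k^2.
\]
Then $W_t-\Delta W\le0$, and $\partial_{\rm out}W+\kappa\nu W\le0$ on both roads, where $\partial_{\rm out}$ is the outer normal derivative. Also $W\le E$, $W(t_0,\cdot)\le0$, and $W(t_1,\cdot)\ge1$. On the other hand, $V_t-\Delta V\ge0$ where $V\le1$, and $\partial_{\rm out}V+\kappa\nu V\ge0$. The scalar maximum principle gives
\[
V\ge\frac{m_1}{E}W+\eta\log\frac{|z|}{R}\qquad\text{for every }\eta>0,
\]
because the last term is a subsolution that tends to $-\infty$ at the vertex. Hence $V(t_1,\cdot)\ge m_1/E$ for $|z|\le R$. If the roads are joined, the barrier \eqref{e.parabola} may be used across the vertex, and it bounds $U$ and $\tilde U$ from below.
\end{proof}

\section{Proofs of the two barrier lemmas}\label{s.barriers}

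\subsection{The barrier on the road: Lemma \ref{l.road}}

For a height $Y>R_\delta$ and a complex number $\zeta$ near $p$, define
\[
N=\zeta\coth(Y\zeta),\qquad
Q=\Big[\frac1{D-1}\Big(\zeta^2+1+\frac{\mu N}{\kappa\nu+N}\Big)\Big]^{1/2},\qquad
\Lambda=Q^2+\zeta^2+1,
\]
\[
A=\frac{\kappa\nu+N}{\kappa\mu},\qquad B(y)=\frac{\sinh(\zeta(Y-y))}{\sinh(\zeta Y)}.
\]
Then $B''=\zeta^2B$, $B(0)=1$, $-B'(0)=N$, and $\Lambda-DQ^2+\mu=\nu/A$. Hence $e^{\Lambda t-Qx}(A,B(y))$ is an exact solution of the linearization of \eqref{e.main}, and its second component vanishes at $y=Y$.

As $Y\to\infty$, we have $N\to\zeta$ uniformly on a small disc about $p$. So the holomorphic functions $Q$ and $\Lambda$, which are real for real $\zeta$, converge to $g$ and $\lambda$ together with their derivatives. Take $\zeta=p+i\beta$ with $\beta>0$, and put
\[
\tilde c=\frac{\im\Lambda}{\im Q},\qquad \tilde\ell=\tilde c\re Q-\re\Lambda,\qquad\text{so that}\qquad e^{\Lambda t-Qx}=e^{-\tilde\ell t}e^{-Q(x-\tilde ct)}.
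\]
As $\beta\to0$ and then $Y\to\infty$, we have $\tilde c\to\lambda'(p)/g'(p)=c$ and $\tilde\ell\to cg(p)-\lambda(p)=\Lr(c)$, by Lemma~\ref{l.path}. For $\beta=0$, the quantities $A$, $Q'(p)$, and $B(y)/(Y-y)$ are positive, the last on all of $[0,Y]$. We may therefore fix $Y$ large, and then $\beta$ small, so that:
\begin{itemize}
\item $\tilde c>0$, $|\tilde c-c|<\delta$, and $\tilde\ell<\Lr(c)+\delta$;
\item $0<\im Q<\pi/R_\delta$, $\re A>0$, and $\re B\ge0$ on $[0,Y]$;
\item $\re\big(e^{-Q\xi}B(y)\big)>0$ for $|\xi|\le R_\delta$ and $0\le y\le R_\delta$.
\end{itemize}

Let $\ell=\Lr(c)^++2\delta$ and $\xi=x-x_0-\tilde c(t-1)$. For $t\ge1$, $|\xi|\le\pi/\im Q$, and $0\le y\le Y$, define
\[
(\uU,\uV)=\sigma e^{-\ell(t-1)}\re\big[e^{-Q\xi}(A,B(y))\big].
\]
These rectangles are clear if $x_0$ is large. On their lateral sides $e^{-Q\xi}$ is a negative real number, so $\uU,\uV\le0$. On the top, $\uV=0$. The pair is a solution of the linearized system multiplied by $e^{-(\ell-\tilde\ell)t}$, and $\ell-\tilde\ell\ge\delta$, so it satisfies \eqref{e.sub}. Since $\ell>0$ and $U,V>0$ at $t=1$, we can choose $\sigma>0$ so small that $\uV\le\delta$ for all $t\ge1$ and $(\uU,\uV)\le(U,V)$ at $t=1$. Corollary~\ref{c.sub}, with $O=\{|\xi|<\pi/\im Q,\ y<Y\}$, gives $V\ge\uV$. The lemma follows from the third property above. \qed

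\subsection{The barrier in the field: Lemma \ref{l.field}}

Let $k=\sqrt{\delta/2}=\pi/R_\delta$. Choose $d\in(0,\pi/(2k))$ so small that $k\cot(kd)\ge\kappa\nu+M/2$. With $\xi=z-\gamma(t)$ and $\ell=\Lf(v)+2\delta$, define $\uU=0$ and
\[
\uV=\sigma e^{-\ell(t-t_0)}e^{-v\cdot\xi/2}\cos(k\xi_1)\sin\big(k(\xi_2+d)\big)
\qquad\text{on }O=\Big\{|\xi_1|<\frac\pi{2k},\ 0<\xi_2+d<\frac\pi k\Big\}.
\]
This rectangle is contained in $\gamma(t)+\Pi_\delta$. The function $\uV$ vanishes on its boundary, and
\[
\uV_t-\Delta\uV=\big(-\ell+|v|^2/4+2k^2\big)\uV=(1-\delta)\uV.
\]
At a point of $O$ on the road, we have $0<\xi_2+d\le d$ because $\gamma_2\ge0$. Hence
\[
-\uV_y+\kappa\nu\uV=\big(v_2/2-k\cot(k(\xi_2+d))+\kappa\nu\big)\uV\le0,
\]
and \eqref{e.sub} holds. Take $\sigma=\delta e^{-MR_\delta}\min\{m,e^{\ell(t_1-t_0)}\}$. Then $\uV\le m$ at $t=t_0$, and $\uV\le\delta$ for $t_0\le t\le t_1$. Corollary~\ref{c.sub} gives $V\ge\uV$. Evaluating at $t=t_1$ and $\xi=0$ proves the lemma, with $m_*=\delta e^{-MR_\delta}\sin(kd)$. \qed

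\appendix

\section{Comparison principle}

The following is a local form of the comparison principle of \cite{BRR13}. Let $O$ be an open subset of space-time. Let $K=\oH$, or else let $K=S$ and assume that $\overline O$ avoids $\{z=0\}$. Set $\Sigma=\overline O\cap([t_0,t_1]\times K)$.

\begin{lemma}\label{l.max}
Let $h$ and $f$ be bounded continuous functions on $\Sigma$ and on $\Sigma\cap\{y=0\}$, respectively. Suppose that they are nonnegative at $t=t_0$ and on $\partial O$. Suppose that at all other points they are $C^1$ in time and $C^2$ in space, and that
\[
\begin{aligned}
h_t-\Delta h&\ge h&&\text{where }h<0,\ y>0,\\
f_t-Df_{xx}+\mu f&\ge\nu h&&\text{where }f<0,\\
-h_y+\kappa\nu h&\ge\kappa\mu f&&\text{where }h<0,\ y=0.
\end{aligned}
\]
If $K=S$, assume also that $\partial_nh\ge0$ on the bisector. Then $f,h\ge0$.
\end{lemma}

\begin{proof}
Let $\chi=e^{\omega t}(1+(x-1)^2+y^2)$, $\omega=2D+\mu+3$, and $\alpha=\nu/(2\mu)$. Suppose that the conclusion fails. Since $\chi\to\infty$ as $|z|\to\infty$, there is $\eta>0$ such that $\hat h=h+\eta\chi$ and $\hat f=f+\eta\alpha\chi$ are nonnegative and one of them vanishes somewhere. Such a point lies in $O\cap\{t>t_0\}$. Each of the four possibilities gives a contradiction there:
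\[
\begin{aligned}
&\hat h=0\text{ inside }K:&&0\ge(\partial_t-\Delta-1)\hat h\ge\eta(\omega-5)\chi>0;\\
&\hat h=0\text{ on the road}:&&0\ge-\hat h_y\ge\kappa(\mu f-\nu h)\ge\kappa\eta(\nu-\mu\alpha)\chi>0;\\
&\hat h=0\text{ on the bisector}:&&0\ge\partial_n\hat h\ge2\eta e^{\omega t}\sin a>0;\\
&\hat f=0:&&0\ge(\partial_t-D\partial_{xx}+\mu)\hat f\ge\eta\big(\alpha(\omega-2D+\mu)-\nu\big)\chi>0.
\end{aligned}
\]
This proves the lemma.
\end{proof}

\begin{corollary}\label{c.sub}
Let $K=\oH$ and $\delta\in(0,1)$, and let $(U,V)$ be a bounded nonnegative solution of \eqref{e.main} on $\Sigma$. Let $(\uU,\uV)$ be smooth and bounded, nonpositive on $\partial O$, and below $(U,V)$ at $t=t_0$. Suppose that $\uV\le\delta$ and
\begin{equation}\label{e.sub}
\begin{aligned}
\uV_t-\Delta\uV&\le(1-\delta)\uV&&\text{where }\uV>0,\\
\uU_t-D\uU_{xx}+\mu\uU&\le\nu\uV&&\text{where }\uU>0,\\
-\uV_y+\kappa\nu\uV&\le\kappa\mu\uU&&\text{where }\uV>0,\ y=0.
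\end{aligned}
\end{equation}
Then $(\uU,\uV)\le(U,V)$ on $\Sigma$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l.max} to $f=U-\uU$ and $h=V-\uV$. Where $f<0$, we have $\uU>0$. Where $h<0$, we have $0\le V<\uV\le\delta$, so that $h_t-\Delta h\ge(1-\delta)h\ge h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRR13} H. Berestycki, J.-M. Roquejoffre, and L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, \emph{J. Math. Biol.} 66 (2013), 743--766.

\bibitem{BRR16} H. Berestycki, J.-M. Roquejoffre, and L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} 343 (2016), 207--232.

\bibitem{Du} R. Ducasse, Influence of the geometry on a field-road model: the case of a conical field, \emph{J. Lond. Math. Soc.} 97 (2018), 441--469.

\bibitem{ES} L. C. Evans and P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

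\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.

\bibitem{HL} C. Henderson and K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760 (2024).

\bibitem{Hu} H. Huang, A Hamilton-Jacobi approach for asymptotic propagation speed of a field-road model, I: Wentzell-type boundary condition, arXiv:2612.20364 (2026).

\bibitem{HQS} H. Huang, Y. Qi, and L. Su, A Hamilton-Jacobi approach for asymptotic propagation speed of a field-road model, II: Dynamic boundary conditions, arXiv:2612.27986 (2026).

\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

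\bibitem{LS} P.-L. Lions and P. E. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, \emph{Rend. Lincei Mat. Appl.} 28 (2017), 807--816.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
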